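# Minimal renormalizable $U(1)_{B-L}\to\mathbb Z_4$ model of radiative Dirac neutrino mass and dark matter, and its $\Delta L=4$ signal in Higgs decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauged $U(1)_{B-L}$ is broken by one scalar to $\mathbb Z_4$, which keeps neutrinos Dirac, stabilizes dark matter, and lets lepton number change only in multiples of four. The scotogenic realization by Dasgupta, Kang and Popov needs 21 singlet fermions and dimension-ten mass terms. We show that, with the same scalars, nine singlets of charges $(5,5,-3,-3,-1,2,2,2,-6)$ give a fully renormalizable model. For one inert doublet, one inert singlet and three one-loop neutrino masses, we prove that nine is the minimum and that this solution is unique. The enhancement of neutrinoless quadruple beta decay proposed in the earlier model conflicts with vacuum stability. The minimal model has a different $\Delta L=4$ signal, Higgs decay to four same-sign leptons and hadrons, with $\Delta L=2$ exactly absent. At a benchmark with the observed neutrino masses and relic density, the branching ratio is $2\times10^{-5}$, or about $3\times10^3$ decays at the high-luminosity LHC before acceptance.

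## I. Introduction

Neutrino oscillations and dark matter both require fields beyond the Standard Model (SM). Scotogenic models connect the two by generating the neutrino mass in a loop of dark particles [1], and the idea extends to Dirac neutrinos [2]. Dirac neutrinos need a symmetry that forbids $\Delta L=2$, but lepton number may still be broken. Heeck and Rodejohann observed that $U(1)_{B-L}\to\mathbb Z_4$ allows $\Delta L=4$, and hence neutrinoless quadruple beta decay ($0\nu4\beta$) [3]. Observing $\Delta L=4$ without $\Delta L=2$ would be positive evidence for Dirac neutrinos [4].

Dasgupta, Kang and Popov (DKP) [5] built a scotogenic model in which this $\mathbb Z_4$ also stabilizes dark matter. It has two weaknesses.

- Twelve of its 21 singlet fermions get their masses from dimension-ten operators. The alternative suggested there, a scalar of charge 28, leaves a Goldstone boson, because the renormalizable potential depends only on that scalar's modulus.
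- Its $\Delta L=4$ signal is $0\nu4\beta$, for which Fonseca and Hirsch estimate a half-life of at least $10^{41}$ yr in $^{150}$Nd [6]. The experimental limits are $3.2\times10^{21}$ yr in $^{150}$Nd and $6.0\times10^{24}$ yr in $^{136}$Xe [7].

Radiative Dirac masses from $B-L$ have also been studied in Refs. [8–11]. Smaller fermion sets are known with other residual groups or one massless neutrino, and the scan of Ref. [10] reaches six singlets for $B-L$. Collider signals of $\Delta L=4$ were proposed in Ref. [6], for example with two scalar triplets and an imposed $\mathbb Z_4$. The Higgs cascade used below was introduced by Nemevšek, Nesti and Vasquez [12] for Majorana neutrinos, where $\Delta L=2$ is four times as frequent as $\Delta L=4$.

In this work we find the smallest renormalizable model of the DKP type and prove that it is unique. Anomaly cancellation forces it to contain one heavy Dirac lepton, and this particle makes $\Delta L=4$ visible. To our knowledge, the model and its classification are new.

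Section II gives the model and the theorem, which is proved in Appendix A. Sections III–VI treat neutrino masses, fermions, scalars and dark matter. Section VII treats $\Delta L=4$, Sec. VIII gives a benchmark, and Sec. IX concludes.

## II. Model

The SM fermions have their usual $B-L$ charges. The other fields are listed in Table I. The scalars are those of DKP, and only $\langle H^0\rangle=v/\sqrt2$ and $\langle S_4\rangle=v_4/\sqrt2$ are nonzero.

**Table I.** Left-handed singlet fermions and scalars.

| Fermion | $B-L$ | Copies | Scalar | $(SU(2)_L,Y)$ | $B-L$ |
|---|---|---|---|---|---|
| $\nu^c$ | $-3$ | 2 | $H$ | $(\mathbf 2,\frac12)$ | $0$ |
| $\nu'^c$ | $5$ | 2 | $\eta$ | $(\mathbf 2,\frac12)$ | $-1$ |
| $\psi$ | $-1$ | 1 | $\chi$ | $(\mathbf 1,0)$ | $1$ |
| $N^c$ | $2$ | 3 | $S$ | $(\mathbf 1,0)$ | $2$ |
| $N$ | $-6$ | 1 | $S_4$ | $(\mathbf 1,0)$ | $4$ |

The complete set of new Yukawa couplings is

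$$
\begin{aligned}
-\mathcal L={}&Y_L^{\alpha i}(L_\alpha\eta)N^c_i+Y_R^{ia}N^c_i\nu^c_a\chi+Y_R'^{a}N\nu'^c_a\chi+Y_\psi^iN^c_i\psi\chi^*\\
&+\tfrac12Y_M^{ij}N^c_iN^c_jS_4^*+Y_D^iN^c_iNS_4+\psi\,(y^a\nu^c_aS_4+y'^a\nu'^c_aS_4^*)\\
&+\tfrac12f\,\psi\psi S+f'^{ab}\nu^c_a\nu'^c_bS^*+\text{H.c.}
\end{aligned}\tag{1}
$$

After symmetry breaking, $B-L$ is conserved modulo 4. Majorana masses for the light neutrinos and neutrinoless double beta decay therefore vanish to all orders.

### Chiral anomalies

The anomalies involving SM gauge fields cancel among the SM fermions. The gravitational and cubic anomalies require the singlet charges to satisfy

$$\sum q=3,\qquad \sum q^3=3. \tag{2}$$

For Table I, $10-6-1+6-6=3$ and $250-54-1+24-216=3$.

The order of the residual group is fixed by these conditions. Give $S_4$ an unknown charge $p\ne0$, and require the couplings (1) and $H^\dagger\eta\chi$. Then $(\nu^c,\nu'^c,\psi,N^c,N)$ have charges $(1-p,\,1+p,\,-1,\,p/2,\,-3p/2)$. The linear condition holds identically, while

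$$\sum q^3-3=3p^2(4-p).$$

Thus $p=4$.

### Minimality

**Theorem.** Consider a renormalizable, anomaly-free $U(1)_{B-L}$ extension of the SM with $n$ singlet Weyl fermions. Let the scalars be those of Table I, with the same expectation values, except that the charges $q_\eta$ and $q_\chi$ are arbitrary. Let all charges be rational, and assume:

1. No singlet fermion has charge $+1$, so the gauge symmetry forbids a tree-level neutrino Yukawa coupling to $H$.
2. The charge $q_\eta$ is not an even integer, so the residual symmetry forbids $\eta$ to decay into SM particles alone.
3. Exactly three singlets are massless at tree level, and they acquire a rank-three Dirac mass with $\nu_L$ at one loop.

Then $n\ge9$. If $n=9$, all fermion and scalar charges are those of Table I, up to $\chi\leftrightarrow\chi^*$.

No bound on the size of the charges is assumed. Section III shows that Table I satisfies condition 3.

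The smaller charges also improve the running. The one-loop coefficient $\frac23\sum_{\rm fermions}q^2+\frac13\sum_{\rm scalars}q^2$ falls from $5155/3$ in DKP to $283/3$. For $g_{B-L}=0.1$, neglecting kinetic mixing, the gauge Landau pole moves from about 100 times the mass of the new fields to beyond the Planck scale.

## III. Neutrino masses

The field $\psi$ pairs with one combination $\Psi^c$ of $\nu^c_a$ and $\nu'^c_a$, forming a Dirac fermion $\Psi$ with

$$M_\Psi^2=\tfrac12v_4^2\sum_a\left(|y^a|^2+|y'^a|^2\right).$$

The other three combinations are the right-handed neutrinos. In the basis $(N^c_i,N)$, the remaining fermions have the Majorana mass matrix

$$\mathcal M=\frac{v_4}{\sqrt2}\begin{pmatrix}Y_M&Y_D\\Y_D^T&0\end{pmatrix},\qquad U^T\mathcal MU=\mathrm{diag}(M_1,\dots,M_4),$$

which is generically nonsingular.

Let $\xi_{1,2}$ be the mass eigenstates of $(\eta^0,\chi^*)$, with mixing angle $\theta_\xi$. Up to an overall sign, the standard Dirac scotogenic loop [2,5] gives the matrix

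$$
\mathcal K=\frac{\sin2\theta_\xi}{32\pi^2}\,U\,\mathrm{diag}\!\left\{M_k\left[F\!\left(\frac{m_{\xi_1}^2}{M_k^2}\right)-F\!\left(\frac{m_{\xi_2}^2}{M_k^2}\right)\right]\right\}U^T,\qquad F(x)=\frac{x\ln x}{1-x}.
$$

From now on we take $\Psi^c=\nu'^c_2$, $Y_M$ diagonal, $Y_D\propto(0,0,1)$, $Y_\psi\propto(1,0,0)$ and $Y_R'=(r,0)$. Then $N_1=N^c_1$ is a mass eigenstate. The light mass matrix, with columns $(\nu^c_1,\nu^c_2,\nu'^c_1)$, is

$$
m_\nu=Y_LT,\qquad T_{ia}=\mathcal K_{ii}Y_R^{ia}\quad(a=1,2),\qquad T_{i3}=\delta_{i3}\,\mathcal K_{34}\,r. \tag{3}
$$

This reproduces any rank-three Dirac mass matrix. Choose an invertible $Y_L$ whose third column is parallel to the third column of the desired $m_\nu$. Then $T=Y_L^{-1}m_\nu$ has the form in Eq. (3), and it determines $Y_R$ and $r$.

The first column of $Y_L$ remains free, so we let $N_1$ couple to one flavor, $\ell=e$ or $\mu$. The other two columns can be scaled down to suppress charged-lepton flavor violation.

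## IV. Fermion sector

Since $\psi$ has the same charge as $\nu_L$, the two mix through a loop of $N_1$, $\eta$ and $\chi$. Let $\mu_H$ be the coefficient of $H^\dagger\eta\chi$. At dimension five the loop generates

$$c_1\,(L_\ell H)^\dagger\, i\bar\sigma^\mu D_\mu\psi+c_2\,\big((iD_\mu L_\ell)H\big)^\dagger\bar\sigma^\mu\psi .$$

By the equation of motion of $L$, the second operator is proportional to $\epsilon^{ij}H^*_iH^*_j=0$. By that of $\psi$, the first becomes a mass term $\theta M_\Psi\,\nu_\ell\Psi^c$ with $|\theta|=|c_1|v/\sqrt2$. This term involves only $\Psi^c$. It therefore mixes $\Psi$ with $\nu_\ell$ by the angle $\theta$ and gives no mass to the light neutrinos.

To isolate $c_1$, give $\psi$ momentum $p$ and $L$ zero momentum. Up to a phase,

$$
c_1p^\mu=Y_L^{\ell1*}Y_\psi^1\mu_H\int\!\frac{d^4l}{(2\pi)^4}\frac{l^\mu}{(l^2-M_1^2)(l^2-m_\eta^2)\,[(l-p)^2-m_\chi^2]} .
$$

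Expanding to first order in $p$ and Wick rotating gives

$$
|\theta|=\frac{|Y_L^{\ell1}Y_\psi^1\mu_H|\,v}{32\sqrt2\,\pi^2}\,J,\qquad J=\int_0^\infty\!\frac{t^2\,dt}{(t+M_1^2)(t+m_\eta^2)(t+m_\chi^2)^2}. \tag{4}
$$

The integral is evaluated in Appendix B.

Let $\Psi$ be lighter than the new scalars and the dark fermions, with $m_b\ll M_\Psi\ll M_W$. It then has the standard three-body decays of a Dirac heavy neutral lepton [13]. In units of $\Gamma_0=G_F^2M_\Psi^5|\theta|^2/192\pi^3$, with $\sin^2\theta_W=0.231$, the partial widths are:

| $\ell^-q\bar q'$ | $\ell^-\ell'^+\nu$, $\ell'\ne\ell$ | $\nu q\bar q$ | $\nu$ and a same-flavor charged pair | $3\nu$ |
|---|---|---|---|---|
| 6 | 2 | 2.52 | 0.84 | 1 |

Hence, at leading order,

$$\Gamma_\Psi=12.36\,\Gamma_0,\qquad B_\ell\equiv\mathrm{Br}(\Psi\to\ell^-+\text{hadrons})=0.485. \tag{5}$$

The decay $\Psi\to\ell^++\text{hadrons}$ is forbidden by $\mathbb Z_4$.

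## V. Scalar sector

The general potential is given in Ref. [5]. It suffices here to use

$$
\begin{aligned}
V={}&\tfrac12\lambda_HA^2+\tfrac12\lambda_4B^2+m_\eta^2|\eta|^2+m_\chi^2|\chi|^2+m_S^2|S|^2+\lambda_{HS}A|S|^2\\
&+\tfrac12\lambda\left(|\eta|^4+|\chi|^4+|S|^4\right)+\left(\mu_HH^\dagger\eta\chi-\mu_4S^2S_4^*+\text{H.c.}\right),
\end{aligned}
$$

where $A=|H|^2-v^2/2$, $B=|S_4|^2-v_4^2/2$, and $\mu_H,\mu_4,\lambda,\lambda_4>0$.

The $(\eta^0,\chi^*)$ mass matrix has diagonal entries $m_\eta^2,m_\chi^2$ and off-diagonal entry $\mu_Hv/\sqrt2$. We call its smaller eigenvalue $m_{\xi_2}^2$. The $\mu_4$ term breaks lepton number by four units and splits $S=(s+is')/\sqrt2$ into two real fields:

$$m^2_{s,s'}=m_S^2\mp\sqrt2\,\mu_4v_4 .$$

We now give conditions for the $\mathbb Z_4$ vacuum to be the global minimum of $V$. Put $X=|\eta||\chi|$ and use

$$|H|\le\frac v{\sqrt2}+\frac A{\sqrt2\,v},\qquad |S_4|\le\frac{v_4}{\sqrt2}+\frac B{\sqrt2\,v_4},\qquad |\eta|^4+|\chi|^4\ge2X^2 .$$

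Bounding the cubic terms with the first two inequalities and completing the squares in $X$ and $B$ gives

$$V\ge m_{\xi_2}^2\left(|\eta|^2+|\chi|^2\right)+m_s^2|S|^2+\tfrac12\hat\lambda_HA^2+\lambda_{HS}A|S|^2+\tfrac12\hat\lambda_S|S|^4,$$

where $\hat\lambda_H=\lambda_H-\mu_H^2/(\lambda v^2)$ and $\hat\lambda_S=\lambda-2\mu_4^2/(\lambda_4v_4^2)$. Therefore, if

$$m_{\xi_2}^2>0,\qquad m_s^2>0,\qquad\hat\lambda_H>0,\qquad\hat\lambda_H\hat\lambda_S>\lambda_{HS}^2, \tag{6}$$

then $V\ge0$, with equality only at $\eta=\chi=S=A=B=0$.

## VI. Dark matter

As in Refs. [5,9], the residual symmetry and Lorentz invariance conserve $(-1)^{3(B-L)+2j}$, where $j$ is the spin. Only $N^c$, $N$, $\eta$ and $\chi$ are odd, so the lightest of them is stable. We take it to be the Majorana fermion $N_1$.

For $m_\eta\gg m_\chi$ and large $v_4$, annihilation is dominated by $N_1N_1\to\Psi\bar\Psi$ through $\chi$ exchange. The known cross section for this process [14] is $\sigma v_{\rm rel}=a+bv_{\rm rel}^2$, with

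$$a=\frac{|Y^1_\psi|^4M_\Psi^2}{32\pi(M_1^2+m_\chi^2)^2},\qquad b=\frac{|Y^1_\psi|^4M_1^2(M_1^4+m_\chi^4)}{48\pi(M_1^2+m_\chi^2)^4}. \tag{7}$$

In the usual freeze-out approximation [15], with $M_{\rm Pl}=1.22\times10^{19}$ GeV,

$$\Omega h^2=\frac{1.07\times10^9\ \mathrm{GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,(a+3b/x_f)},\qquad x_f=\ln\frac{0.076\,M_{\rm Pl}M_1(a+6b/x_f)}{\sqrt{g_*x_f}}. \tag{8}$$

The $Z'$ resonance imposed in Ref. [5] is not needed. Scattering of $N_1$ on nuclei is suppressed either by $v_4$ or by a loop.

## VII. Lepton number violation by four units

### Neutrinoless quadruple beta decay

DKP enhance a four-neutrino vertex through the terms $\mu_S\chi^2S^*+\lambda_2\chi^2SS_4^*$, with $\mu_S=10^6$–$10^9$ TeV. Such values destabilize the vacuum.

In their potential, fix $H$ and $S_4$ at their expectation values and set $\eta=0$ and $|\chi|=x$. Take $S=x$ or $S=ix$, and choose the phase of $\chi$ to minimize the energy. In their notation,

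$$V-V_{\rm vac}=x^2\left[\bar m_\chi^2+m^2_{S_{R,I}}-2|\mu_\pm|x+\tfrac12\bar\lambda x^2\right],$$

where $\mu_\pm=\mu_S\pm\lambda_2v_4/\sqrt2$, $\bar\lambda=\lambda_\chi+\lambda_S+2\lambda_{\chi S}$, and $\bar m_\chi^2$ is the $\chi\chi^*$ entry of the mass matrix. Stability requires

$$|\mu_\pm|^2\le\tfrac12\bar\lambda\left(\bar m_\chi^2+m^2_{S_{R,I}}\right). \tag{9}$$

For their masses, $\bar m_\chi\simeq1$ TeV and $m_{S_{R,I}}=0.8,\,2$ TeV, and quartic couplings up to $4\pi$, this gives $|\mu_S|\le(|\mu_+|+|\mu_-|)/2<9$ TeV. The factor $\mu_S^2$ is thus too large by at least $10^{10}$.

In addition, the momentum-independent operator $(\nu_e\nu_e)^2$ vanishes by Fermi statistics, as noted in Ref. [6]. We make no claim of observable $0\nu4\beta$ in either model.

### Higgs decay

In the DKP model, $S$ has no Yukawa coupling. In the minimal model, $\psi\psi S$ is allowed. For $4M_\Psi<2m_s<m_h$ this opens the on-shell cascade $h\to ss\to4\Psi$, with

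$$\Gamma(h\to ss)=\frac{\lambda_{HS}^2v^2}{32\pi m_h}\sqrt{1-\frac{4m_s^2}{m_h^2}}, \tag{10}$$

$$\Gamma(s\to\Psi\Psi)=\Gamma(s\to\bar\Psi\bar\Psi)=\frac{|f|^2m_s}{64\pi}\left(1-\frac{2M_\Psi^2}{m_s^2}\right)\sqrt{1-\frac{4M_\Psi^2}{m_s^2}} .$$

The last two widths are equal because $s$ is real, as for the scalars decaying to light right-handed neutrinos in Ref. [3]. The mode $s\to\Psi\bar\Psi$ is forbidden, since $s$ has $\mathbb Z_4$ charge 2. For $|f'|\ll|f|$ the other modes are negligible.

When $\Gamma_s\ll m_s$ and $\Gamma_s\ll m_{s'}-m_s$, the two scalars decay independently. Each yields lepton number $+2$ or $-2$ with probability $\frac12$, so

$$P(\Delta L=0):P(|\Delta L|=2):P(|\Delta L|=4)=1:0:1. \tag{11}$$

If all four heavy leptons decay to $\ell$ and hadrons, the lepton charges measure $\Delta L$. Summing over both signs,

$$\boxed{\ \mathrm{Br}(h\to\ell^\pm\ell^\pm\ell^\pm\ell^\pm+\text{hadrons})=\tfrac12B_\ell^4\,\mathrm{Br}(h\to ss)\simeq0.028\,\mathrm{Br}(h\to ss).\ } \tag{12}$$

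For $\ell=e$ this includes $h\to4e^-+4(u\bar d)$, which has the same twelve fermion legs as $0\nu4\beta$. Because the intermediate states are on shell, $\mu_4$, $f$ and $\theta$ cancel from Eq. (12). No large lepton-number-violating coupling is required.

For Majorana heavy leptons the ratio (11) is $3:4:1$ [12], so half of the four-lepton events have three leptons of one sign and one of the other. Here such events are forbidden. With ideal reconstruction, 22 events with none of this type would reject the Majorana ratio at $5\sigma$, since $2^{-22}=2.4\times10^{-7}$.

## VIII. Results and discussion

We take the benchmark

$$
\begin{gathered}
(M_1,\,m_\chi,\,m_\eta,\,\mu_H)=(200,\,270,\,1200,\,100)\ \mathrm{GeV},\\
(M_\Psi,\,m_s,\,m_{s'})=(20,\,50,\,100)\ \mathrm{GeV},\qquad v_4=10^8\ \mathrm{GeV},\\
Y_L^{\ell1}=Y_\psi^1=\lambda=\lambda_4=1,\qquad f=0.1,\qquad f'=0,\qquad\lambda_{HS}=10^{-3}.
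\end{gathered}
$$

Neutrino masses and mixings are fitted by Eq. (3). Table II follows from the formulas above, with $\Gamma_h=4.1$ MeV and $g_*\simeq88$.

**Table II.** Leading-order results at the benchmark.

| Quantity | Equation | Value |
|---|---|---|
| $\hat\lambda_H$, $\hat\lambda_S$ | (6) | $0.09$, $1.0$ (stable vacuum) |
| $a$, $b$ | (7) | $3.1\times10^{-10}$, $1.13\times10^{-8}$ GeV$^{-2}$ |
| $x_f$, $\Omega h^2$ | (8) | $23.3$, $0.12$ |
| $J$, $\lvert\theta\rvert$ | (4) | $1.38$ TeV$^{-2}$, $7.6\times10^{-5}$ |
| $c\tau_\Psi$ | (5) | $4$ cm |
| $\mathrm{Br}(h\to ss)$ | (10) | $7\times10^{-4}$ |
| $\mathrm{Br}(h\to4\ell^\pm+\text{hadrons})$ | (12) | $2\times10^{-5}$ |

The signal has four displaced vertices, each with a lepton of the same sign. The $1.6\times10^8$ Higgs bosons from gluon fusion in 3 ab$^{-1}$ at 14 TeV give about $3\times10^3$ such decays. A Higgs factory gives 20 per million Higgs bosons.

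These numbers count decays produced. The leptons are soft, and we have not simulated the acceptance. The study of the same topology in Ref. [12] found no significant background in the same-sign three- and four-lepton channels.

**Collider constraints.** The mixing $|\theta|^2\simeq6\times10^{-9}$ is far below the LEP limit of order $10^{-5}$ [16]. The branching ratio to $ss$ is below the percent-level limits on Higgs decay to two long-lived particles [17], although we have not recast those limits for four vertices.

**Cosmology.** At freeze-out, $\Gamma_\Psi\simeq5\times10^{-15}$ GeV is about 50 times the Hubble rate, so $\Psi$ is in equilibrium, as Eq. (8) assumes. The bound $\Delta N_{\rm eff}<0.107$ [18] disfavors three thermalized right-handed neutrinos. Their production rate through the $Z'$ is of order $T^5/v_4^4$. This is below about 1% of the Hubble rate for a reheating temperature up to 10 TeV, which we assume.

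**Small parameters.** The benchmark has $|\mathcal K_{11}|\simeq0.04$ GeV, so Eq. (3) requires $|Y_R^{1a}|\lesssim10^{-9}$. This is the cost of a centimeter decay length. The Yukawa couplings that give $M_1$ and $M_\Psi$ are of order $10^{-6}$ and $10^{-7}$. Chiral symmetries are restored when these couplings and those of the light right-handed neutrinos vanish, but the model does not explain their size. The light scalar masses are tuned against $v_4$, as the Higgs mass is. The theorem and the $\mathbb Z_4$ selection rule do not depend on these choices.

## IX. Conclusion

Nine singlet fermions are necessary and sufficient for a renormalizable $U(1)_{B-L}\to\mathbb Z_4$ scotogenic model with one inert doublet, one inert singlet and three one-loop Dirac masses. The solution is unique. It replaces the 21 singlets and dimension-ten operators of the DKP model without adding a scalar.

The heavy Dirac lepton required by anomaly cancellation provides both the dark matter annihilation channel and a $\Delta L=4$ signal. Higgs decay to four same-sign leptons can occur at the $10^{-5}$ level in a stable vacuum, while every $\Delta B=0$, $\Delta L=2$ process is forbidden. A detector-level study of this channel remains to be done.

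## Appendix A: Proof of the theorem

Assume $n\le9$. Sort the singlets into classes by their charge modulo 4, and let $n_r$ be the number in class $r$.

**Step 1: masses and couplings.** A tree-level mass joins two charges whose sum is $0$ or $\pm4$, so it joins class $r$ only to class $-r$. The three massless states pair with $\nu_L$ and so lie in class 1. Hence $n_1=n_3+3$, and every other block of the mass matrix is square and nonsingular.

A nonzero term in the determinant of such a block assigns distinct *partners* to its fields, with charge sums in $\{0,\pm4\}$. If $E$ and $Z$ are the total charges of classes 2 and 0, it follows that

$$|E|\le2n_2,\qquad|Z|\le2n_0. \tag{A1}$$

The only coupling of $L$ to a singlet is through $\eta$, and that singlet has charge $c=1-q_\eta$. Rank three requires at least three singlets of charge $c$. By condition 2, $c$ is not an odd integer.

The loop closes only if $\eta^0$ mixes with a singlet scalar, which by condition 2 must be $\chi$. After exchanging $\chi\leftrightarrow\chi^*$ if needed, the mixing term is $H^\dagger\eta\chi$ times $1$, $S_4$ or $S_4^*$. Thus $q_\chi=c-1+4t$ with $t\in\{0,\pm1\}$.

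The Yukawa matrix of $\chi$ in the loop must have a nonzero $3\times3$ minor. So three distinct class-1 fields, of charges $1+4k_i$, couple to three distinct fields of charges

$$p_i=-c-4t-4k_i. \tag{A2}$$

Condition 1 gives $k_i\ne0$.

**Step 2: fractional charges.** Suppose $c$ is not an integer. Then the classes $1$, $c$ and $-c$ have three fields each, and there are no others. The partner condition gives $p_i=-c+4\epsilon_i$ with $\epsilon_i\in\{0,\pm1\}$, so $k_i=-\epsilon_i-t$.

The linear anomaly gives $t=0$, and hence $\epsilon_i=\pm1$. The cubic anomaly becomes

$$(c-1)\Big[(c+1)\sum\epsilon_i-12\Big]=0 .$$

Since $\sum\epsilon_i\in\{\pm1,\pm3\}$, $c$ is an integer, a contradiction. Therefore $c$ is an even integer.

At most one pair of fractional charges can now be present, with sum $0$ or $\pm4$. The linear anomaly modulo 4 shows that $n_2$ is even. The integer $q^3-q$ is $6$ modulo 12 in class 2 and $0$ modulo 12 in the other integer classes. So the integer charges contribute a multiple of 12 to $\sum(q^3-q)=0$.

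A pair $\pm(2+x,2-x)$ contributes $\pm12(1+x^2)$. This makes $x^2$, and hence the rational number $x$, an integer. A fractional pair must therefore have sum zero. It contributes to neither anomaly, and we discard it.

**Step 3: the even charges sum to zero.** We use a congruence of the kind familiar from discrete gauge anomalies [19]. Modulo 32,

$$q^3-7q\equiv-6,\ \ +6,\ \ -3q,\ \ -7q\qquad\text{for}\quad q\equiv1,\ 3,\ 2,\ 0\pmod 4 .$$

Equation (2) gives $\sum(q^3-7q)=-18$, and the odd fields contribute $-6(n_1-n_3)=-18$ modulo 32. So $3E+7Z\equiv0\pmod{32}$.

Write $E=4\alpha$ and $Z=4\beta$ with integers $\alpha,\beta$. Then $\beta\equiv3\alpha\pmod8$. Equation (A1) and $n_0+n_2\le6$ give $|\alpha|+|\beta|\le3$. The only solution is $E=Z=0$.

Let $D$ be the class containing $c$. The other even class has at most two fields, since otherwise both would have three and $n_2$ would be odd. Its charges sum to zero, so it contributes to neither anomaly, and we discard it too.

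**Step 4: $D$ cannot have six fields.** If it does, there are exactly three odd fields, and $\sum k_i=0$. Put $u=c+4t$, which is even. Three fields of $D$ have charges $p_i=-u-4k_i$. The other three have charges $r_i=u+4j_i$, with integers $j_i$ summing to zero.

With the integers $K=\frac12\sum k_i^2$ and $K'=\frac12\sum j_i^2$, the cubic anomaly reads

$$(u-1)K=uK'+2j_1j_2j_3. \tag{A3}$$

Thus $K=k_1^2+k_1k_2+k_2^2$ is even, which forces all $k_i$ to be even. They are nonzero and sum to zero, so $K\ge12$ and $4\mid K$.

At least three of the six charges equal $c$. There are two cases.

*At least two $r_i$ equal $c$.* Then $j=(-t,-t,2t)$. Equation (A3) gives $K\le(3|u|+4)/|u-1|\le10$, a contradiction.

*At most one $r_i$ equals $c$.* Then two $p_i$ equal $c$, so $(k_i)=(k,k,-2k)$ and $c=-2(k+t)$. Since $p_3\ne c$, exactly one $r_i$ equals $c$, and the corresponding $j_i$ is $-t$.

- If $|c|>2$, the three fields of charge $c$ must have the other three as partners. But $|p_3+c|=4|2k-t|\ge12$.
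- If $|c|\le2$, then $t=\pm1$, $k=-2t$ and $u=6t$. One $j_i$ is odd, so exactly two are, and $K'$ is odd. The right side of Eq. (A3) is then 2 modulo 4, while the left side is divisible by 4.

Both alternatives are impossible.

**Step 5: $D$ has at most five fields.** Now $c\in\{0,\pm2\}$, since otherwise three further partners would be needed. As its charges sum to zero and $n_2$ is even, $D$ is $\{0,0,0\}$, $\{c,c,c,-3c\}$ or $\{0,0,0,z,-z\}$. In every case the odd fields satisfy

$$\sum q=3,\qquad\sum q^3=3+24c^3. \tag{A4}$$

There are $3+2n_3$ odd fields, so $n_3\le1$.

If $n_3=0$, Eq. (A4) becomes

$$\sum(1-2k_i)=3,\qquad\prod(1-2k_i)=1-c^3\in\{1,-7,9\}.$$

No factor equals 1. The possible triples are $(-7,-1,-1)$, $(9,-1,-1)$ and $(3,-3,-1)$, and none sums to 3.

If $n_3=1$, then $D$ has at most four fields, and $(p_i)$ is $(c,c,c)$ or $(c,c,-3c)$. Equation (A2) and $k_i\ne0$ leave the eight cases below. Let $d,d'$ be the other two odd charges. Equation (A4) fixes $\sigma=d+d'$ and $\tau=d^3+d'^3$, and these must satisfy

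$$4\tau/\sigma-\sigma^2=3(d-d')^2 .$$

| $c$ | $1+4k_i$ | $\sigma$ | $\tau$ | $4\tau/\sigma-\sigma^2$ |
|---|---|---|---|---|
| $0$ | $-3,-3,-3$ | $12$ | $84$ | $-116$ |
| $0$ | $5,5,5$ | $-12$ | $-372$ | $-20$ |
| $2$ | $-3,-3,-3$ | $12$ | $276$ | $-52$ |
| $2$ | $-7,-7,-7$ | $24$ | $1224$ | $-372$ |
| $2$ | $-3,-3,5$ | $4$ | $124$ | $108$ |
| $-2$ | $5,5,5$ | $-12$ | $-564$ | $44$ |
| $-2$ | $9,9,9$ | $-24$ | $-2376$ | $-180$ |
| $-2$ | $5,5,-3$ | $-4$ | $-412$ | $396$ |

Only 108 is three times a square. That row has $c=2$, $t=0$, $\{d,d'\}=\{5,-1\}$ and $D=\{2,2,2,-6\}$. These are already nine fields, so none was discarded in Steps 2 and 3. Finally, $q_\eta=1-c=-1$ and $q_\chi=c-1=1$. ∎

## Appendix B: The integral $J$

With $x=M_1^2$, $y=m_\eta^2$ and $z=m_\chi^2$, partial fractions give

$$J=\frac{x^2\ln(z/x)}{(y-x)(z-x)^2}+\frac{y^2\ln(y/z)}{(y-x)(y-z)^2}-\frac{z}{(z-x)(y-z)} .$$

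At the benchmark, $J=(0.634+2.364-1.621)\ \mathrm{TeV}^{-2}=1.38\ \mathrm{TeV}^{-2}$.
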